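# Joint expectation value statistics of many non-commuting observables in randomly sampled pure states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the joint probability density of the expectation values of $K$ arbitrary observables in a uniformly sampled pure state of dimension $N$. The density is approximated by an explicit formula, whose error is controlled by a single number $\eta$. For bounded, well-conditioned observables, $\eta$ is of order $K/N$, even far from equilibrium, as long as no condensation occurs. We prove that the relative error is at most $3(K+1)\eta$ whenever this number is at most one. For larger $K$, we show that the logarithm of the density is correct up to $O(K\eta\ln^3N)$ whenever $\eta\le c/\ln^2N$. The large deviation function known for one observable thus extends to nearly $N$ non-commuting observables. An exactly solvable example shows that the first estimate has the optimal order and that the second is optimal up to logarithms.

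## I. Introduction

Draw a normalized vector $|\psi\rangle$ at random from a Hilbert space of large dimension $N$ and record the expectation values of observables $A_1,\dots,A_K$. Typically, all of them lie near their microcanonical values [1]. A non-equilibrium situation is specified by prescribing other values, and one would like to know how many pure states realize it.

For $K=1$, Reimann and Gemmer [2] wrote the probability density as $e^{-NF(x)}$ and argued that $F'$ approximately solves a transcendental equation involving the spectrum. Their argument gives no error bound. The case $K=1$ is by now well understood. There are exact piecewise polynomial formulas [3], a rigorous large $N$ theory [4], and detailed studies of the condensation transition in the tails [5].

Much less is known for several observables. Their joint distribution was introduced as the joint numerical shadow in Ref. [6]. The recent work [7] regards its logarithm as a Boltzmann entropy, evaluates special cases, and reports that no general results are known to its authors. The obstacle is non-commutativity. For commuting observables one has to find the volume of a convex polytope, and maximum entropy approximations are available [8,9]. Convex sets of mixed states can be treated similarly [10]. For pure states and non-commuting observables one faces an intersection of quadrics, which is not convex and may be empty.

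The closest earlier work is by Barvinok and Rudelson [11]. For $d$ real quadratic equations they introduced the parameter called $\eta$ below, and showed that the relevant Fourier integral does not vanish if $d\eta\le10^{-6}$. Since $\eta\ge d/N$, this requires $d\lesssim\sqrt N$. The saddle point approximation for sums of independent vectors has been justified in an analogous square-root range [12].

Here we obtain the density itself, with an error bound of optimal order in the square-root range. We then go beyond that range, up to $K$ of order $N/\ln^2N$.

## II. Setup

Let $A_0:=1$ and $A_1,\dots,A_K$ be linearly independent Hermitian operators on $\mathbb C^N$, and put $d:=K+1\ge2$. With $\mu$ the uniform distribution on the unit sphere, the quantity of interest is

$$P(x):=\int d\mu(\psi)\prod_{k=1}^K\delta\big(\langle\psi|A_k|\psi\rangle-x_k\big).\tag{1}$$

We consider any $x\in\mathbb R^K$ that is reproduced by some density operator $\rho'$ of full rank, $x_k=\mathrm{Tr}\,\rho'A_k$. Define

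$$Z(y):=1+\sum_{k=1}^Ky_k(x_k-A_k),\qquad F(x):=\frac1N\max_{y:\,Z(y)>0}\ln\det Z(y).\tag{2}$$

The admissible $y$ form a bounded set, since $\mathrm{Tr}\,\rho'Z=1$. On this set, $\ln\det Z$ is strictly concave and tends to $-\infty$ at the boundary. Hence there is a unique maximizer $y(x)$. The stationarity conditions say that

$$\rho:=\frac1N Z(y(x))^{-1}\tag{3}$$

satisfies $\mathrm{Tr}\,\rho=1$ and $\mathrm{Tr}\,\rho A_k=x_k$. Moreover, $e^{-NF}=\det(N\rho)$ and $\nabla F=y$. For $K=1$, these are the equations of Ref. [2].

Next we introduce, for $k,l=0,\dots,K$,

$$G_{kl}:=\mathrm{Tr}\,\rho A_k\rho A_l,\qquad B_k:=\sum_l(G^{-1/2})_{kl}\,\rho^{1/2}A_l\,\rho^{1/2},\tag{4}$$

so that $\mathrm{Tr}\,B_kB_l=\delta_{kl}$. Our approximation to $P$ is

$$P_0(x):=\frac{(N-1)!\,e^N}{N^N}\;\frac{e^{-NF(x)}}{\sqrt{(2\pi)^d\det G}}.\tag{5}$$

Its accuracy will be governed by the operator norm

$$\eta=\eta(x):=\|S\|,\qquad S:=\sum_{k=0}^KB_k^2.\tag{6}$$

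The operator $S$ is unchanged by orthogonal transformations of the $B_k$. Since $\mathrm{Tr}\,S=d$, we have $\eta\ge d/N$ and $\mathrm{Tr}\,S^2\le d\eta$.

## III. Main results

**Theorem.** There are absolute constants $c,C>0$ such that the following holds for all $N$, $K$, $A_k$ and $x$ as above. If $\eta<1/2$, then the density $P$ exists and is continuous, and $R:=P(x)/P_0(x)$ satisfies

$$R\le(1-2\eta)^{-d/2}.\tag{7}$$

Furthermore,

$$|R-1|\le3d\eta\qquad\text{if }d\eta\le1/3,\tag{8}$$

$$R\ge\exp\{-Cd\eta\ln^3N\}\qquad\text{if }\eta\le c/\ln^2N.\tag{9}$$

We first express $R$ as a Gaussian density. This is the usual exponential tilting, in the spirit of Refs. [2,8]. Let $|g\rangle$ be a standard complex Gaussian vector, and let $p$ be the density of the $d$ variables

$$Q_k:=\langle g|B_k|g\rangle-\mathrm{Tr}\,B_k .$$

Its existence and continuity will follow from (12) below.

Consider $z_k:=\langle g|A_k|g\rangle$. The variable $z_0$ is Gamma distributed and independent of the uniform vector $|g\rangle/\sqrt{z_0}$. The density of $z$ at $z^*:=N(1,x)$ is therefore

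$$f(z^*)=\frac{N^{N-d}e^{-N}}{(N-1)!}\,P(x).$$

Now change the covariance of $|g\rangle$ from $1$ to $N\rho$. By (3), this multiplies the Gaussian density by $e^{NF}\exp\{-\sum_{k\ge1}y_k(x_kz_0-z_k)\}$. This factor is a continuous function of $z$ and equals $e^{NF}$ at $z^*$. In the new ensemble, $z$ is distributed as $z^*+NG^{1/2}Q$. Hence $f$ and $P$ inherit existence and continuity from $p$, and

$$e^{NF}f(z^*)=N^{-d}(\det G)^{-1/2}p(0).$$

Comparison with (5) gives the exact relation

$$R=(2\pi)^{d/2}p(0).\tag{10}$$

With $B=B(t):=\sum_kt_kB_k$, the characteristic function of $Q$ is

$$\varphi(t)=\frac{e^{-i\mathrm{Tr}B}}{\det(1-iB)}=e^{-\frac12\mathrm{Tr}L+i\chi},\tag{11}$$

where $L:=\ln(1+B^2)$ and $\chi:=\mathrm{Tr}(\arctan B-B)$. By Fourier inversion, (7) follows from the inequality

$$\int_{\mathbb R^d}|\varphi(t)|\,dt\le\Big(\frac{2\pi}{1-2\eta}\Big)^{d/2}.\tag{12}$$

To prove (12), we adapt Barthe's transport proof of the Brascamp–Lieb inequality [13] to matrices. Put $\gamma:=\sqrt{1-2\eta}$ and define $T:\mathbb R^d\to\mathbb R^d$ by

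$$T_k(t):=\gamma\,\mathrm{Tr}\,[B_k\arctan B(t)].$$

In an eigenbasis of $B(t)$, with eigenvalues $\lambda_i=\tan\alpha_i$ and $|\alpha_i|<\pi/2$, the Jacobian matrix is

$$J_{kl}=\gamma\sum_{i,j}\overline{(B_k)_{ij}}\,(B_l)_{ij}\,h_{ij},$$

$$h_{ij}=\frac{\alpha_i-\alpha_j}{\lambda_i-\lambda_j}=\frac{\alpha_i-\alpha_j}{\sin(\alpha_i-\alpha_j)}\cos\alpha_i\cos\alpha_j\ge\cos\alpha_i\cos\alpha_j .$$

For coinciding eigenvalues the limit is understood. Thus $J$ is symmetric and positive definite, so $T$ is injective.

For fixed $t$, rotate the $B_k$ so that $J$ is diagonal. Since $\sum_{ij}|(B_k)_{ij}|^2=1$ and $\ln\cos\alpha_i=-\frac12\ln(1+\lambda_i^2)$, Jensen's inequality gives $\ln J_{kk}\ge\ln\gamma-\mathrm{Tr}\,B_k^2L$. Summing over $k$, we obtain

$$\ln\det J\ge d\ln\gamma-\mathrm{Tr}\,SL\ge d\ln\gamma-\eta\,\mathrm{Tr}L .$$

Comparing derivatives shows that $\arctan^2\lambda\le\ln(1+\lambda^2)$. Bessel's inequality then yields $|T|^2\le\gamma^2\,\mathrm{Tr}L$. Consequently,

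$$(2\pi)^{d/2}\ge\int e^{-|T|^2/2}\det J\,dt\ge\gamma^d\int e^{-(\gamma^2/2+\eta)\mathrm{Tr}L}dt .$$

As $\gamma^2/2+\eta=1/2$, this is (12).

We turn to (8). From $\mathrm{Tr}L\le|t|^2$ we have $|\varphi|\ge e^{-|t|^2/2}$, and hence

$$\mathrm{Re}\,\varphi\ge e^{-|t|^2/2}\big(1-\chi^2/2\big)-\big(|\varphi|-e^{-|t|^2/2}\big).\tag{13}$$

Let $t$ be standard Gaussian. The function $\chi$ is odd, and $\partial_k\chi=-\mathrm{Tr}[B_kB^2(1+B^2)^{-1}]$. The Gaussian Poincaré inequality, Bessel's inequality and Wick's rule give

$$\mathbb E\chi^2\le\mathbb E\,\mathrm{Tr}B^4=2\,\mathrm{Tr}S^2+\sum_{k,l}\mathrm{Tr}\,(B_kB_l)^2\le3\,\mathrm{Tr}S^2\le3d\eta.\tag{14}$$

Similar moment bounds appear in Ref. [11]. Integrating (13) and using (12), we find

$$R\ge1-\tfrac32d\eta-\big[(1-2\eta)^{-d/2}-1\big].$$

Bernoulli's inequality gives $(1-2\eta)^{d/2}\ge1-d\eta$. For $d\eta\le1/3$ the square bracket is therefore at most $\frac32d\eta$. Together with (7), this proves (8).

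For large $d\eta$, the phase $\chi$ is no longer under control and this argument fails. We prove (9) instead by steering a diffusion process onto the set $Q=0$ at nearly minimal entropy cost. This is the longest part of the derivation and is given in the Appendix.

## IV. Discussion and examples

For $K=1$, let $a_n$ and $p_n$ be the eigenvalues of $A_1$ and $\rho$, and put $u_n:=p_n(a_n-x)$. The $B_k$ span the same space as the mutually orthogonal operators $1$ and $\rho(A_1-x)$. From (8) and Stirling's formula we obtain, for $\eta\le1/6$,

$$P(x)=\frac{e^{-NF(x)}}{\sqrt{2\pi\sum_nu_n^2}}\,[1+O(\eta)],\qquad\eta=\frac1N+\frac{\max_nu_n^2}{\sum_nu_n^2}.$$

This is the result of Ref. [2], now with its prefactor and an error bound.

For general $K$, suppose that $\|A_k\|^2\le\alpha$ for all $k$, and that the matrix $N^{-1}\mathrm{Tr}A_kA_l$ has its spectrum in $[1/\alpha,\alpha]$. Let $\kappa:=p_{\max}/p_{\min}$ be the ratio of the extreme eigenvalues of $\rho$. Then $Np_{\min}^2/\alpha\le G\le N\alpha p_{\max}^2$. Since

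$$S=\rho^{1/2}\sum_{k,l}(G^{-1})_{kl}A_k\rho A_l\;\rho^{1/2},$$

it follows that

$$\eta\le\kappa^2\alpha^2d/N.\tag{15}$$

Moreover, the prefactor of $e^{-NF}$ in (5) is $e^{O(K\ln N)}$. For bounded $\kappa$ and $\alpha$, the theorem therefore gives

$$\begin{aligned}P/P_0&\to1&&\text{if }K=o(\sqrt N),\\ (P/P_0)^{1/K}&\to1&&\text{if }K=o(N/\ln^3N),\\ N^{-1}\ln P+F&\to0&&\text{if }K=o(N/\ln^2N).\end{aligned}\tag{16}$$

For instance, any family of distinct Pauli strings has $\alpha=1$. Bounded $\kappa$ does not confine $x$ to the central peak, as the first example shows.

### A. Example 1

Let the $A_k$ be independent matrices from the Gaussian unitary ensemble, scaled so that the limiting spectrum is $[-1,1]$. Let $K=o(N/\ln^2N)$ and fix $r<1/2$.

For each unit vector $u$, the sum $\sum_ku_kA_k$ belongs to the same ensemble. Its norm, and its normalized traces of Lipschitz functions, deviate from their limits by a fixed amount with probability exponentially small in $N$. A net of $e^{O(K)}$ directions therefore makes the convergence uniform in $u$, with probability tending to one. In particular, $\alpha$ is bounded. Also, for $|x|\le r$ and $y$ near $4x$, the function $N^{-1}\ln\det Z(y)$ is uniformly close to

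$$\frac2\pi\int_{-1}^1d\lambda\,\sqrt{1-\lambda^2}\,\ln(1+y\cdot x-|y|\lambda).$$

At fixed $|y|$ this is largest for $y$ parallel to $x$. By the one-observable calculation in Ref. [2], it has the strict maximum $2|x|^2$ at $y=4x$. Concavity now gives $|y(x)-4x|\to0$, so $\kappa$ is bounded. By (16),

$$P(x)=\exp\{-2N|x|^2+o(N)\}\quad\text{uniformly for }|x|\le r,$$

with probability tending to one. The Gaussian regime found in Ref. [2] thus persists for almost $N$ observables.

### B. Example 2

Let $N=N_1N_2$, and let the $A_k$ span all observables of the first tensor factor. Then $x$ specifies the reduced state of a subsystem. For every $x$, the $B_k$ span the same space as the $A_k$, so $d=N_1^2$ and $\eta=N_1/N_2=d/N$.

For $N_1\le N_2$, $p(0)$ is a complex Wishart density evaluated at its mean. Equation (10) becomes

$$R=\prod_{j=0}^{N_1-1}\frac{\sqrt{2\pi}\,N_2^{N_2-j-1/2}e^{-N_2}}{(N_2-j-1)!}\le\prod_{j=0}^{N_1-1}\prod_{i=1}^j\Big(1-\frac i{N_2}\Big)\le e^{-K\eta/6},$$

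where the first inequality is Stirling's lower bound for $(N_2-1)!$.

Hence the order $d\eta$ in (8) and the range $K=o(\sqrt N)$ in (16) cannot be improved. The exponent in (9) is optimal up to the factor $\ln^3N$. For $N_1>N_2$, no pure state has a reduced state of full rank, so $P(x)=0$ while $P_0(x)>0$. No positive lower bound on $R$ is therefore possible for $\eta>1$.

### C. Outlook

Two questions are left open. First, we have not shown that the logarithms in (9) can be removed.

Second, the theorem does not cover condensation, where a few eigenvalues of $\rho$ dominate and $\eta$ is of order one. For commuting observables, including $K=1$, the polytope estimate of Ref. [9] shows that (5) remains correct up to a factor $C^{d}$ in this regime as well. Example 2 shows that such an unconditional statement is false for non-commuting observables.

## V. Summary and Conclusions

The density of pure states with prescribed expectation values is given by (5), which requires only the concave maximization (2). Whether or not the observables commute, the error is controlled by the number $\eta$ in (6). Under the assumptions leading to (16), the formula is asymptotically exact for $K\ll\sqrt N$, and this range is sharp. It yields the correct large deviation function for $K\ll N/\ln^2N$, which is within a logarithmic factor of the largest possible range.

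## Appendix

Here we derive (9). For $d\eta\le1/6$ it follows from (8), so we assume $d\eta>1/6$.

### 1. Notation and tools

Put $n:=2N$ and $\ell:=\ln n$. For small $c$, our assumptions imply that $n$ is large and that $\ell^2\le d\le\eta n$. The symbols $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ denote the operator, Hilbert–Schmidt and trace norms. The letter $C$ stands for absolute constants.

Let $b_k$ be the real $n\times n$ representation of $B_k/\sqrt2$. Then $\mathrm{Tr}\,b_kb_l=\delta_{kl}$. From now on $S:=\sum_kb_k^2$, which satisfies $S\le\eta$ and $\mathrm{Tr}S=d$. For $w\in\mathbb R^n$ and $t\in\mathbb R^d$ define

$$q_k(w):=\tfrac12(w^Tb_kw-\mathrm{Tr}\,b_k),\qquad b(t):=\sum_kt_kb_k,$$

$$M(w):=(b_0w,\dots,b_Kw),\qquad\Gamma(w):=M^TM .$$

The columns of $M$ are the gradients of the $q_k$. We have $\|M(w)\|_2\le\sqrt\eta\,|w|$ and $\|b(t)\|\le\sqrt\eta\,|t|$.

For standard Gaussian $w$, the vector $q(w)$ is distributed as $Q/\sqrt2$. Its continuous density $\tilde p$ therefore satisfies

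$$R=\pi^{d/2}\tilde p(0).\tag{A1}$$

We use four standard facts.

* **Concentration** [14]. A centered, $1$-Lipschitz function of a standard Gaussian vector has $L^\ell$ norm at most $C\sqrt\ell$. The maximum of $j$ such functions has mean at most $C\sqrt{\ln j}$.
* **Sudakov's inequality** [14]. A bounded set $\mathcal T\subset\mathbb R^d$ contains an $r$-net of log-cardinality at most $Cr^{-2}(\mathbb E\sup_{t\in\mathcal T}\zeta\cdot t)^2$. Here and below, $\zeta$ is standard Gaussian in $\mathbb R^d$.
* **Gaussian matrices** [15]. A centered, jointly Gaussian $n_1\times n_2$ matrix $X$ obeys $(\mathbb E\|X\|)^2\le2\max(\|\mathbb EXX^T\|,\|\mathbb EX^TX\|)\ln(n_1+n_2)$.
* **The Boué–Dupuis inequality** [16]. For a Brownian motion $\xi$ in $\mathbb R^n$, a bounded Borel function $f$ and a progressively measurable drift $u$,

$$-\ln\mathbb Ee^{-f(\xi_1)}\le\mathbb Ef\Big(\xi_1+\int_0^1u_s\,ds\Big)+\frac12\mathbb E\int_0^1|u_s|^2ds .$$

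We apply the last fact to martingales $m_s=\int_0^sW\,d\xi$, as in Ref. [17]. Write $\tau:=1-s$. Suppose that $W_s$ is adapted and symmetric, that $\|W_s\|\le2$, and that $W_s=1$ on a fixed interval ending at $s=1$. The drift $u_s=\int_0^s\tau^{-1}(W-1)\,d\xi$ satisfies $\xi_1+\int_0^1u\,ds=m_1$. The Itô isometry then gives

$$-\ln\mathbb Ee^{-f(w)}\le\mathbb Ef(m_1)+\frac12\int_0^1\frac{\mathbb E\|W_s-1\|_2^2}{\tau}\,ds.\tag{A2}$$

Adding $\int(4-W^2)^{1/2}d\xi'$ to $m$, with an independent Brownian motion $\xi'$, produces twice a Brownian motion. By Jensen's inequality,

$$\mathbb E\Psi(m_s)\le\mathbb E\Psi(2\sqrt s\,w)\quad\text{for convex }\Psi.\tag{A3}$$

### 2. A Gaussian estimate

On symmetric matrices, consider the norm $\|X\|_\sharp:=\max(\|X\|,\|X\|_2/\sqrt d)$. Its dual is

$$\|X\|_\flat=\min_{X=X'+X''}\big(\|X'\|_1+\sqrt d\,\|X''\|_2\big),$$

and $\|X\|_2\le\|X\|_\flat\le\|X\|_1$. With $\mathcal T:=\{t:\|b(t)\|_\flat\le1\}$, define the seminorms

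$$\nu_1(w):=\sup_{t\in\mathcal T}\|b(t)M(w)\|_1,\qquad\nu_2(w):=\sup_{|t|\le1}\|b(t)M(w)\|_2,$$

and $\nu:=\nu_1+\sqrt\ell\,\nu_2$. We claim that for standard Gaussian $w$,

$$(\mathbb E\,\nu^\ell)^{1/\ell}\le C\sqrt\eta\,\ell.\tag{A4}$$

Since $\|b(t)M(w)\|_1\le\sqrt\eta\,|t||w|$, both $\nu_1$ and $\nu_2$ are $\sqrt\eta$-Lipschitz. By concentration it suffices to bound their means.

The quantity $\nu_2$ is the norm of the Gaussian linear map $t\mapsto b(t)M$. From $\mathbb EMM^T=S$ we get $\mathbb E\|b(t)M\|_2^2\le\eta|t|^2$. For an $n\times d$ matrix $X$ with columns $X_l$,

$$\sum_k\mathbb E(\mathrm{Tr}\,X^Tb_kM)^2=\sum_k\Big|\sum_lb_lb_kX_l\Big|^2\le\eta\sum_{k,l}|b_kX_l|^2\le\eta^2\|X\|_2^2 .$$

The bound for Gaussian matrices gives $\mathbb E\nu_2\le C\sqrt{\eta\ell}$.

For $\nu_1$, fix a symmetric matrix $X$. Cauchy–Schwarz gives

$$\mathbb E\|XM\|_1\le(\|X\|_1\,\mathrm{Tr}\,|X|S)^{1/2}\le\sqrt\eta\,\|X\|_1 .$$

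Since $M$ has rank at most $d$, also $\mathbb E\|XM\|_1\le\sqrt{d\eta}\,\|X\|_2$. Hence $\mathbb E\|XM\|_1\le\sqrt\eta\,\|X\|_\flat$.

The set $\mathcal T$ lies in the unit ball, and

$$\mathbb E\sup_{\mathcal T}\zeta\cdot t\le\mathbb E\|b(\zeta)\|_\sharp\le1+C\sqrt{\eta\ell}\le2 .$$

So $\mathcal T$ contains $2^{-j}$-nets of log-cardinality at most $C4^j$. Write $t\in\mathcal T$ as a sum of differences of successive net points, for $j=1,\dots,\lceil\log_2n\rceil$, plus a remainder of length at most $1/n$.

A difference $t'$ at level $j$ has $\|b(t')\|_\flat\le2$ and $|t'|\le3\cdot2^{-j}$. Thus $\|b(t')M\|_1$ has mean at most $2\sqrt\eta$ and Lipschitz constant at most $3\cdot2^{-j}\sqrt\eta$. Its maximum over the level has mean at most $C\sqrt\eta$. The remainder contributes at most $\sqrt d/n\le\sqrt\eta$. Summing over the levels gives $\mathbb E\nu_1\le C\sqrt\eta\,\ell$, which proves (A4).

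### 3. The diffusion matrix

Put $\varepsilon:=C_0\sqrt\eta\,\ell$, $\sigma:=n^{-3}$ and $\delta:=n^{-10}$. The constant $C_0\ge1$ and a further constant $C_1$ are fixed in Step 4, and no constant $C$ depends on them before Step 5. Finally $c$ is chosen so that $\varepsilon$ is sufficiently small and $C_1\varepsilon\le1/2$. Define

$$h(s):=\sigma^2+\frac{\tau^2}2,\qquad V(s):=h+s\tau=\sigma^2+\frac{1-s^2}2,\qquad a(s):=\frac hV\in(0,1].$$

With $\bar s:=\max(s,\delta)$, call $(s,m,v)\in[0,1-\delta]\times\mathbb R^n\times\mathbb R^d$ *regular* if

$$\nu(m)\le\varepsilon\sqrt{\bar s},\qquad\|b(v)\|\le\varepsilon,\qquad|v|\le C_0\sqrt d,\qquad\|\Gamma(m)-s\|\le C_1\varepsilon\bar s.\tag{A5}$$

At a regular point with $s\ge\delta$, the matrix $U:=M\Gamma^{-1/2}$ has orthonormal columns. Let $\Pi:=1-UU^T$. For a symmetric matrix $D$, set

$$Y:=\Pi\,(D-2b(v))\,\Pi,\qquad W:=(1+Y)^{1/2}+U\big(a\sqrt s\,\Gamma^{-1/2}-1\big)U^T.\tag{A6}$$

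Then $M^TW=a\sqrt s\,U^T$ and $W^2-1=Y+U(a^2s\Gamma^{-1}-1)U^T$. We claim that $D$ can be chosen with

$$\|D\|_\sharp\le C\varepsilon,\qquad\mathrm{Tr}\,b_k(W^2-1)=-2v_k\quad\text{for all }k.\tag{A7}$$

The second condition means that $\mathrm{Tr}(\Pi b\Pi\,D)=\mathrm{Tr}\,bH$ for all $b=b(t)$, where

$$H:=U(1-a^2s\Gamma^{-1})U^T-2\big[b(v)-\Pi b(v)\Pi\big].$$

By (A5), $\|bU\|_1\le\sqrt2\,\varepsilon\|b\|_\flat$. Also $\|b-\Pi b\Pi\|_1\le2\|bU\|_1$. It follows that

$$|\mathrm{Tr}\,bH|\le C\varepsilon\|b\|_\flat,\qquad\|\Pi b\Pi\|_\flat\ge\tfrac12\|b\|_\flat .$$

So $\Pi b\Pi\mapsto\mathrm{Tr}\,bH$ is a well-defined linear functional of norm at most $C\varepsilon$. A Hahn–Banach extension provides $D$.

The choice can be made smooth near the regular set. Indeed, the linear map $D\mapsto(\mathrm{Tr}\,\Pi b_k\Pi D)_k$ is onto and depends smoothly on $m$. Each solution therefore extends to a smooth local solution obeying twice the bound. A partition of unity glues these together, because the conditions (A7) are convex in $D$.

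Note that $\|Y\|\le C\varepsilon$ and $\|W\|\le2$.

### 4. The process

Let $m_s=\xi_s$ and $z_s=0$ for $s\le\delta$. Afterwards solve

$$dm=W(s,m,v)\,d\xi,\qquad dz=\frac{\sqrt s}{V}\,U^Td\xi,\qquad v:=\tau z .$$

Let $\theta$ be the first time $s\geq 0$ at which equality occurs somewhere in (A5), capped at $1-\delta$. The coefficients are smooth and bounded, so a strong solution exists up to $\theta$. Outside $[\delta,\theta)$ we put $W=1$. After time $\max(\theta,\delta)$ we continue $z$ with a fixed matrix $U$ having orthonormal columns.

By Lévy's characterization, $\int U^Td\xi$ is a Brownian motion. So for $s\ge\delta$, $z$ is a Gaussian martingale with independent components of variance

$$\frac1{V(s)}-\frac1{V(\delta)}\le\frac1{V(s)}-\frac1{V(0)}\le\frac2\tau.\tag{A8}$$

Consider $r_k(s):=\frac12(m_s^Tb_km_s-s\,\mathrm{Tr}\,b_k)$, for which $r(1)=q(m_1)$. On $[\delta,\theta)$, Itô's formula, (A7) and $h'=-\tau$ give

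$$dr=a\sqrt s\,U^Td\xi-v\,ds=d(hz).\tag{A9}$$

The increments of $r$ thus follow an explicit Gaussian process, which ends close to zero.

We now show that

$$\mathbb P(\theta<1-\delta)\le n^{-2}.\tag{A10}$$

Divide $[0,1-\delta]$ into $O(\ell)$ intervals on which $\bar s$ and $\tau$ each vary by at most a factor two. Let $s'$ be the right endpoint of one of them.

By Doob's inequality, (A3) and (A4), the supremum of $\nu(m_s)/\sqrt{\bar s}$ over the interval has $L^\ell$ norm at most $C\sqrt\eta\,\ell$. Likewise, by (A8), the suprema of $\|b(v_s)\|$ and $|v_s|$ have $L^\ell$ norms at most $C\sqrt{\eta\ell}$ and $C\sqrt d$. For large $C_0$, Markov's inequality shows that each of the first three bounds in (A5) is reached with probability at most $n^{-3}$.

For the fourth bound, consider $\Gamma(m_s)$ before time $\theta$. For a unit vector $t$, the drift of $t^T\Gamma t$ is $\mathrm{Tr}\,b(t)^2W^2$. It equals one for $s<\delta$. Later it differs from one by at most $\|Y\|+\|b(t)U\|_2^2\le C\varepsilon$.

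The martingale part $X$ of $\Gamma$, stopped at $\theta$, has increments $\sum_i(M^TM_i+M_i^TM)\,d\xi_i$. Here $M_i:=M(We_i)$, with $e_i$ the standard basis vectors. Since $\sum_iM_iM_i^T=\sum_kb_kW^2b_k\le4\eta$, we have for $s\le\min(s',\theta)$

$$\begin{aligned}\sum_i(M^TM_i+M_i^TM)^2&\le2\sum_i\big(M^TM_iM_i^TM+M_i^TMM^TM_i\big)\\&\le8\eta\|\Gamma\|+8\nu_2(m)^2\le\omega:=C\varepsilon^2\bar s'/\ell .\end{aligned}$$

The second derivative of $\mathrm{Tr}\,e^X$ in a direction $E$ is at most $\mathrm{Tr}\,e^XE^2$. Hence $e^{-\lambda^2\omega s/2}\,\mathrm{Tr}\,e^{\lambda X_s}$ is a supermartingale for every real $\lambda$. Optimizing over $\lambda$ gives

$$\mathbb P\Big(\sup_{s\le s'}\|X_s\|\ge C_1\varepsilon\bar s'/4\Big)\le2d\,e^{-C_1^2\ell/C}.$$

For large $C_1$ this is at most $n^{-3}$, and the drift contributes less than $C_1\varepsilon\bar s/2$ to $\|\Gamma-s\|$. A union bound over the intervals proves (A10).

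### 5. The cost

Let $\delta\le s<\theta$ and $\Delta:=MM^T-sS$, so that $\mathrm{Tr}\Delta=\mathrm{Tr}(\Gamma-s)$. By (A6), $W-1$ consists of two orthogonal blocks. Taylor expansion gives

$$\|a\sqrt s\,\Gamma^{-1/2}-1\|_2^2=d(1-a)^2+a(1-a)\frac{\mathrm{Tr}\Delta}s+O(\varepsilon^2d),$$

$$\|(1+Y)^{1/2}-1\|_2^2=\tfrac14\mathrm{Tr}Y^2-\tfrac18\mathrm{Tr}Y^3+O(\varepsilon^2d).$$

Compression by $\Pi$ changes a matrix by one of rank at most $2d$. Hence $\|Y+2b(v)\|_2\le C\varepsilon\sqrt d$. Both $Y$ and $b(v)$ have operator norm $O(\varepsilon)$ and Hilbert–Schmidt norm $O(\sqrt d)$, so

$$-\tfrac18\mathrm{Tr}Y^3=\mathrm{Tr}\,b(v)^3+O(\varepsilon^2d).$$

Next, $\frac14\mathrm{Tr}Y^2\le\frac14\|D-2b(v)\|_2^2\le|v|^2-\mathrm{Tr}\,b(v)D+C\varepsilon^2d$. The matrices $D-\Pi D\Pi$ and $H-(1-a^2)MM^T/s$ have rank $O(d)$ and norm $O(\varepsilon)$. The equation for $D$ therefore yields

$$\mathrm{Tr}\,b(v)D=(1-a^2)\,\mathrm{Tr}\,b(v)(S+\Delta/s)+O(\varepsilon^2d).$$

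Altogether,

$$\|W-1\|_2^2\le d(1-a)^2+|v|^2+C\varepsilon^2d+\mathcal E,\tag{A11}$$

$$\mathcal E:=|\mathrm{Tr}\,b(v)S|+|\mathrm{Tr}\,b(v)^3|+\frac{|\mathrm{Tr}\,b(v)\Delta|}s+\frac{|\mathrm{Tr}\Delta|}s .$$

The quantity $\mathcal E$ is defined for all $s\ge\delta$, and we claim that $\mathbb E\mathcal E\le C\varepsilon^2d$. The components of $v$ are independent centered Gaussians of variance at most two. So the first term has second moment at most $2\|S\|_2^2\le2d\eta$. The second has second moment at most $Cd\eta$, by the argument of (14). Both means are at most $C\sqrt{d\eta}\le C'd\eta$, because $d\eta>1/6$.

For the last two terms, let $\Phi(X):=\sum_kb_kXb_k$. Cauchy–Schwarz gives $\|\Phi(X)\|_2\le\eta\|X\|_2$. For fixed symmetric $X$, Itô's formula reads

$$d\,\mathrm{Tr}X\Delta=2m^T\Phi(X)W\,d\xi+\mathrm{Tr}\,[X\,\Phi(W^2-1)]\,ds .$$

By (A3), the martingale part has variance at most $Cs^2\|\Phi(X)\|_2^2$.

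* Take $X=b_k$ and sum over $k$. Bessel's inequality and $\|W^2-1\|_2\le C\sqrt d$ give $\mathbb E\sum_k(\mathrm{Tr}\,b_k\Delta)^2\le Cs^2\eta^2d$. By Cauchy–Schwarz, the third term has mean at most $Cd\eta$.
* Take $X=1$, so that $\Phi(X)=S$. The martingale part has mean modulus at most $Cs\sqrt{d\eta}$. The drift is bounded by $d\eta+2|\mathrm{Tr}\,b(v)S|+C\varepsilon\sqrt d\,\|S\|_2$. So the fourth term has mean at most $C\varepsilon^2d$.

This proves the claim.

We now integrate (A11), using (A8) and $1-a=s\tau/V$. Since $V'=-s$, an integration by parts gives

$$\int_0^1\Big(\frac{s^2\tau}{V^2}+\frac\tau V\Big)ds=\int_0^1\frac sV\,ds=\ln\frac{V(0)}{\sigma^2}.$$

Also $\int_0^1\tau\,ds/V(0)=1/(1+2\sigma^2)$ and $\int_\delta^{1-\delta}ds/\tau\le10\ell$. Hence

$$\frac12\int_0^1\frac{\mathbb E\|W_s-1\|_2^2}\tau\,ds\le\frac d2\Big(\ln\frac1{2\sigma^2}-1\Big)+C\varepsilon^2d\,\ell.\tag{A12}$$

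### 6. From the endpoint to the density

On the event $\theta=1-\delta$, (A9) gives $q(m_1)=(hz)_{1-\delta}+e$. Here $e$ is the integral of $M^Td\xi$ over $[0,\delta]\cup[1-\delta,1]$, and $\mathbb E|e|^2\le8\delta d$ by (A3). The first summand is Gaussian, with component variance at most $h(1-\delta)\le\sigma^2+\delta^2$. Thus

$$\mathbb E\big[|q(m_1)|^2;\ \theta=1-\delta\big]\le d\sigma^2(1+Cn^{-2}).$$

Define

$$\mathcal G:=\{w:\ |w|\le n,\ |q(w)|\le n\sigma,\ \Gamma(w)\ge1/4\}.$$

Then $\mathbb P(m_1\notin\mathcal G)\le Cn^{-2}$. For the first two conditions, use (A10) and apply Markov's inequality to $|m_1|^4$, $|(hz)_{1-\delta}|^4$ and $|e|^2$. For the third, the smallest singular value of $M(m_{1-\delta})$ exceeds $0.7$ when $\theta=1-\delta$. It then changes by at most $|\xi_1-\xi_{1-\delta}|$, whose second moment is $n\delta$.

Choose $f:=|q|^2/2\sigma^2$ on $\mathcal G$ and $f:=n^2$ elsewhere. Then $\mathbb Ef(m_1)\le d/2+C$. By (A2) and (A12),

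$$\mathbb Ee^{-f(w)}\ge(2\sigma^2)^{d/2}e^{-C\varepsilon^2d\ell}.$$

The right side is at least $e^{-Cn\ell}$, whereas the complement of $\mathcal G$ contributes at most $e^{-n^2}$ to the left side. Therefore

$$\mathbb E\big[e^{-|q(w)|^2/2\sigma^2};\ w\in\mathcal G\big]\ge\tfrac12(2\sigma^2)^{d/2}e^{-C\varepsilon^2d\ell}.\tag{A13}$$

It remains to pass from small $q$ to $q=0$. For $|u|\le n\sigma=n^{-2}$, consider the vector field $X(w):=-M\Gamma^{-1}u$. Along its flow, $q$ changes at the constant rate $-u$.

Where $|w|\le n+1$ and $\Gamma\ge1/16$, both $|X|$ and the operator norm of its derivative are at most $C|u|$. Trajectories starting in $\mathcal G$ therefore stay in this region for unit time. The logarithm of the Gaussian volume element changes at the rate $\mathrm{div}X-w\cdot X=O(1/n)$. The time-one map is injective, so for every $\lambda>0$,

$$\mathbb P(w\in\mathcal G,\ |q-u|<\lambda)\le2\,\mathbb P(|q|<\lambda).$$

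Letting $\lambda\to0$ shows that the contribution of $\mathcal G$ to the density of $q$ is at most $2\tilde p(0)$ almost everywhere. The left side of (A13) is thus at most $2\tilde p(0)(2\pi\sigma^2)^{d/2}$. With (A1) we obtain

$$R\ge\tfrac14e^{-C\varepsilon^2d\ell}.$$

Since $\varepsilon^2=C_0^2\eta\ell^2$ and $d\eta>1/6$, this proves (9).
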